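\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\kvec{{\boldsymbol{k}}}
\def\kmax{k_{\mathrm{max}}}
\def\Lrk{{\mathcal{L}_r(\kvec)}}
\def\Brk{{\mathcal{B}_r(\kvec)}}
\def\V{{\mathcal{V}}}

\title{A short proof of the asymptotic formula for\\ sparse uniform linear hypergraphs\\ with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph is \emph{linear} if no two of its edges share more than one
vertex. Blinovsky and Greenhill found the asymptotic number of linear
$r$-uniform hypergraphs with a given degree sequence, with relative error
$O(r^4\kmax^4(\kmax+r)/M)$, where $\kmax$ is the largest degree and $M$ is the
sum of the degrees. We give a short proof of their formula from first
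principles, with the smaller error $O(r^4\kmax^4/M)$. The proof starts from $M$
vertices of degree one and merges them one at a time. A merge preserves
linearity unless the two vertices are close together. To find the probability
of this event, we use the fact that the total number of short paths in a linear
hypergraph is determined by its degrees.
\end{abstract}

\section{Introduction}\label{s:introduction}

Linear hypergraphs, also known as partial Steiner systems, are a natural
generalisation of simple graphs. An $r$-\emph{uniform hypergraph} on the vertex
set $[n]=\{1,\ldots,n\}$ is a multiset of \emph{edges}, each of which is a
multiset of $r$ vertices. An edge in which some vertex is repeated is said to
have a \emph{loop}, and two edges with two distinct vertices in common form a
\emph{double link}. The hypergraph is \emph{linear} if it has neither loops nor
double links. When $r\geq 2$, this also rules out repeated edges.

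For a vector $\kvec=(k_1,\ldots,k_n)$ of nonnegative integers, put
\[
 \kmax=\max_{i} k_i,\qquad M=\sum_{i=1}^n k_i,\qquad
 M_2=\sum_{i=1}^n k_i(k_i-1).
\]
Denote by $\Lrk$ the set of linear $r$-uniform hypergraphs on $[n]$ in which
each vertex $i$ has degree $k_i$. We will prove the following.

\begin{theorem}\label{main}
Let $r\geq 2$ be an integer and let $\kvec$ be a vector of nonnegative integers
whose sum $M$ is a positive multiple of $r$. If $M\geq 8r^2\kmax^2$ then
\[
 |\Lrk| = \frac{M!}{(M/r)!\,(r!)^{M/r}\,\prod_{i=1}^n k_i!}\,
 \exp\left(-\frac{(r-1)M_2}{2M}-\frac{(r-1)^2M_2^2}{4M^2}
   +O\left(\frac{r^4\kmax^4}{M}\right)\right),
\]
where the implicit constant is absolute.
\end{theorem}

The main theorem of Blinovsky and Greenhill~\cite[Theorem 1.1]{BGlinear} is this
formula with error term $O(r^4\kmax^4(\kmax+r)/M)$, for $r=r(n)\geq 3$ and
$\kvec=\kvec(n)$ such that $r$ divides $M$, $M\to\infty$ and
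$r^4\kmax^4(\kmax+r)=o(M)$. These conditions give $M\geq 8r^2\kmax^2$ for large
$n$, so Theorem~\ref{main} contains their result in full.

The proof in~\cite{BGlinear} begins with an enumeration formula for bipartite
graphs~\cite{GMW}. It discards several families of rare subgraphs using a
theorem of McKay~\cite{McKay81}, proves a tail bound for the number of 4-cycles,
analyses a switching on eight vertices in both directions, and finishes with a
summation lemma. None of these steps is needed here, because our random
hypergraphs are always linear: we vary the degree sequence rather than the
number of double links. The only operation is the exchange of two points, and
the only outside tools are the first two Bonferroni inequalities.

In Section~\ref{s:configurations} we define when two points of a configuration
are close, and give a crude upper bound on the probability of this event. In
Section~\ref{s:close} the crude bound is used to show that the probability
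hardly depends on the two points, so that it can be found by averaging.
Theorem~\ref{main} then follows from a telescoping product. We end with a
consequence for the girth of random bipartite graphs (Corollary~\ref{girth}).

\subsection{History}\label{s:history}

For graphs, the configuration model goes back to Bender and Canfield~\cite{BC}
and Bollob\'as~\cite{Bollobas}. The case $r=2$ of Theorem~\ref{main} is due to
McKay~\cite{McKay85}, and was sharpened by McKay and Wormald~\cite{MW91}.
Hypergraphs with given degrees and without loops or repeated edges were counted
in~\cite{BGsimple,CFMR,DFRS,KLW}, and recently by sequential sampling
in~\cite{KVV}. McKay and Tian~\cite{MT} counted linear hypergraphs by their
number of edges.

A hypergraph is linear exactly when its incidence graph is a simple bipartite
graph without 4-cycles. Regular bipartite graphs were counted by girth by McKay,
Wormald and Wysocka~\cite{MWW}, using switchings. Lu and Sz\'ekely~\cite{LS}
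treated irregular degrees by means of a general estimate for the probability
that a random matching avoids a family of partial matchings. Theirs is the
closest alternative to the method of~\cite{BGlinear} that we know. We expect
that their general estimate also yields the error term of Theorem~\ref{main}, so
our contribution is the proof more than the improved error. Their estimate rests
on the lopsided local lemma, a negative dependency theorem for matchings and a
separate theory of near-positive dependency, none of which we require.

Several ingredients of our argument have appeared before. Imposing constraints
one at a time and multiplying conditional probabilities is also the basis
of~\cite{LS}. Janson~\cite{Janson} split vertices in the configuration model to
compare probabilities of simplicity. Counting by ratios between neighbouring
degree sequences is the method of Liebenau and Wormald~\cite{LW}; see
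also~\cite{BR,KLW}. The proof of Lemma~\ref{crude} is a simple switching
argument of the kind used by McKay~\cite{McKay81}.

\section{Hypergraphs, configurations and paths}\label{s:configurations}

From now on we assume the conditions of Theorem~\ref{main}, and write
\[
 k=\kmax,\qquad D=r^2k,\qquad \delta=2D/M .
\]
Then $D\geq 4$, $M\geq 8kD$ and $k\delta\leq 1/4$. All implicit constants are
absolute.

The elements of $[M]$ are called \emph{points}. Fix \emph{any} partition $\V$ of
the points into \emph{cells} of size at most $k$. Two distinct points in the
same cell are \emph{siblings}, and $S$ denotes the number of ordered pairs of
siblings. A \emph{configuration} is an unordered partition of the points into
\emph{blocks} of size $r$. It defines an $r$-uniform hypergraph, with a vertex
for each cell and an edge for each block. We call the configuration
\emph{linear} if this hypergraph is linear.

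A \emph{path} from $x$ to $y$ in a configuration is a sequence of distinct
points of one of two forms:
\begin{itemize}
\item $(x,y)$, where $x,y$ share a block;
\item $(x,a,b,y)$, where $x,a$ share a block, $a,b$ are siblings, and $b,y$
share a block.
\end{itemize}
The points $x,y$ are the \emph{ends} of the path, and any other points form its
\emph{interior}. Two points are \emph{close} if they are the ends of a path. A
path whose ends are siblings is a \emph{defect}; see Figure~\ref{f:paths}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\foreach \p in {(0,0),(0,1.4),(2.4,0),(2.4,1.4),(3.8,0),(3.8,1.4),
                (7.4,0),(7.4,1.4),(9.8,0),(9.8,1.4),(11.2,0),(11.2,1.4)}
  {\draw[fill] \p circle (0.08);}
\draw[thick] (0,0) -- (0,1.4);
\draw[thick] (2.4,0) -- (3.8,0);
\draw[thick] (2.4,1.4) -- (3.8,1.4);
\draw[thick,dashed] (3.8,0) -- (3.8,1.4);
\draw[thick] (7.4,0) to[bend right=35] (7.4,1.4);
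\draw[thick,dashed] (7.4,0) to[bend left=35] (7.4,1.4);
\draw[thick] (9.8,0) -- (11.2,0);
\draw[thick] (9.8,1.4) -- (11.2,1.4);
\draw[thick,dashed] (11.2,0) -- (11.2,1.4);
\draw[thick,dashed] (9.8,0) -- (9.8,1.4);
\foreach \s in {0,2.4,7.4,9.8}
  {\node[above] at (\s,1.5) {$x$}; \node[below] at (\s,-0.1) {$y$};}
\foreach \s in {3.8,11.2}
  {\node[above] at (\s,1.5) {$a$}; \node[below] at (\s,-0.1) {$b$};}
\end{tikzpicture}
\caption{Paths (left) and defects (right). Solid lines join points in the same
block and dashed lines join siblings.}
\label{f:paths}
\end{center}
\end{figure}

Defects with two points correspond to loops and, when there are no loops,
defects with four points correspond to double links. Hence \emph{a configuration
is linear if and only if no two siblings are close}. Observe that a defect can
be listed starting from any of its points: if $(x,a,b,y)$ is a defect then so is
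$(a,x,y,b)$, and any defect can be reversed.

\begin{lemma}\label{paths}
The following hold in every linear configuration.
\begin{enumerate}
\item[\emph{(i)}] Each point is close to at most $D$ points.
\item[\emph{(ii)}] There is at most one path from one given point to another,
and there are exactly $(r-1)M+(r-1)^2S$ ordered pairs of close points.
\item[\emph{(iii)}] If two paths have different sets of ends, then one of them
has an end which does not lie on the other.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $(r-1)+(r-1)^2(k-1)\leq D$ paths start at a given point, proving~(i).

A path $(x,y)$ meets one block. By linearity, a path $(x,a,b,y)$ meets two
blocks, and $\{a,b\}$ is the only pair of siblings with a point in each of them.
So the interior of a path is determined by the blocks which it meets, and these
are the blocks containing its ends. This gives the uniqueness in (ii). There are
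$(r-1)M$ paths $(x,y)$, and each ordered pair $(a,b)$ of siblings extends to
exactly $(r-1)^2$ paths $(x,a,b,y)$, which proves (ii).

For (iii), suppose that each of two paths contains both ends of the other. Then
they meet the same blocks, so they have the same interior, and therefore the
same ends.
\end{proof}

Let $P^{xz}$ be the configuration obtained from $P$ by exchanging the places of
the points $x$ and $z$ in the blocks. (The cells are not changed.) Say that $x$
and $z$ are \emph{separated} in $P$ if neither is close to any point in the cell
of the other.

\begin{lemma}\label{swap}
If $P$ is linear and $x,z$ are separated in $P$ then $P^{xz}$ is linear.
\end{lemma}

\begin{proof}
We may assume that $x$ and $z$ share neither a block nor a cell, as otherwise
the hypergraph is unchanged. Any defect of $P^{xz}$ must contain $x$ or $z$,
say $x$. List it starting from $x$. If it avoids $z$, then replacing $x$ by $z$
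gives a path in $P$ from $z$ to a sibling of $x$, contrary to separation. If it
contains $z$ then it has the form $(x,a,z,y)$. But then the siblings $z$ and $a$
share a block of $P$, contrary to linearity.
\end{proof}

Let $\Omega$ be the set of linear configurations. Suppose that it is nonempty,
and give it the uniform distribution. Let $C_{xy}\subseteq\Omega$ be the event
that $x$ and $y$ are close, so that $C_{xy}=C_{yx}$ and $C_{xx}=\emptyset$.

\begin{lemma}\label{crude}
For all points $x,y,u,v$ with $\{x,y\}\neq\{u,v\}$,
\[
 \Pr(C_{xy})\leq\delta \qquad\text{and}\qquad
 \Pr(C_{xy}\cap C_{uv})\leq 4\delta^2 .
\]
\end{lemma}

\begin{proof}
Let $A$ be either $\Omega$, or the event that there is a path from $u$ to $v$
which avoids $x$. Given $P\in A\cap C_{xy}$, choose a point $z$ which is
separated from $x$, is not on the path from $x$ to $y$, and (in the second case)
is not on the path from $u$ to $v$. By Lemma~\ref{paths}(i) there are at least
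$M-2kD-8\geq M/2$ choices.

The configuration $P'=P^{xz}$ is linear by Lemma~\ref{swap}. It lies in $A$,
since in the second case the path from $u$ to $v$ is untouched. Moreover, $z$ is
close to $y$ in $P'$, so each $P'$ arises with at most $D$ values of $z$. As
$(P',z)$ determines $P$, we obtain $|A\cap C_{xy}|\,M/2\leq D\,|A|$, that is,
\[
 \Pr(A\cap C_{xy})\leq\delta\,\Pr(A).
\]
Taking $A=\Omega$ proves the first bound. The second choice of $A$ is contained
in $C_{uv}$, so it satisfies $\Pr(A\cap C_{xy})\leq\delta^2$. By
Lemma~\ref{paths}(iii), the event $C_{xy}\cap C_{uv}$ is covered by four events
of this kind, with each of $x,y,u,v$ in turn playing the role of $x$.
\end{proof}

\section{Close pairs}\label{s:close}

Lemma~\ref{paths}(ii) gives the sum of the probabilities $p(x,y)=\Pr(C_{xy})$
exactly. To estimate them individually, it suffices to show that they are nearly
equal.

\begin{lemma}\label{sharp}
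If $x$ and $y$ lie in different cells then
\[
 p(x,y)=\frac{r-1}{M}+\frac{(r-1)^2S}{M^2}+O(k\delta^2).
\]
\end{lemma}

\begin{proof}
First we show that, for any point $z$ outside the cell of $y$,
\begin{equation}\label{move}
 |p(x,y)-p(z,y)|\leq 8k\delta^2 .
\end{equation}
Assume that $z\neq x$, and let $P\in C_{xy}$. Suppose that $x$ and $z$ are
separated in $P$. Then $z$ is not on the path from $x$ to $y$: otherwise this
path would be $(x,a,b,y)$ with $z\in\{a,b\}$, and $x$ would be close to the
point $a$ in the cell of $z$. Hence, using Lemma~\ref{swap}, the injective map
$P\mapsto P^{xz}$ sends $P$ into $C_{zy}$.

If $x$ and $z$ are not separated, then $P$ lies in $C_{xz'}$ for some $z'$ in
the cell of $z$, or in $C_{zx'}$ for some $x'$ in the cell of $x$. There are at
most $2k$ such pairs of points and none of them contains $y$. So
Lemma~\ref{crude} gives $p(x,y)\leq p(z,y)+2k\cdot 4\delta^2$, and (\ref{move})
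follows by symmetry.

Now let $z,w$ be any two points in different cells. One of them, say $z$, is
outside the cell of $y$. Apply (\ref{move}) twice, replacing $x$ by $z$ and then
$y$ by $w$, to see that $|p(x,y)-p(z,w)|\leq 16k\delta^2$. There are $M^2-M-S$
ordered pairs $(z,w)$ of this kind, and they include all close pairs. Summing
over them and using Lemma~\ref{paths}(ii),
\[
 (M^2-M-S)\,p(x,y)=(r-1)M+(r-1)^2S+O(M^2k\delta^2).
\]
Since $(M+S)\,p(x,y)\leq kM\delta\leq M^2k\delta^2$, the lemma follows.
\end{proof}

We now build the required cells one point at a time.

\begin{proof}[Proof of Theorem~\ref{main}]
Divide $[M]$ into sets $V_1,\ldots,V_n$ with $|V_i|=k_i$. For $0\leq t\leq M$,
let $\V_t$ be the partition whose cells are the nonempty sets $V_i\cap[t]$ and
the singletons $\{t+1\},\ldots,\{M\}$. Write $\Omega_t$ and $S_t$ for $\Omega$
and $S$ when $\V=\V_t$. Then $S_0=0$ and $S_M=M_2$. Every configuration is
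linear with respect to $\V_0$. Each hypergraph in $\Lrk$ arises from exactly
$\prod_i k_i!$ elements of $\Omega_M$, obtained by assigning the points of each
$V_i$ to the $k_i$ distinct edges containing $i$. Thus
\begin{equation}\label{ends}
 |\Omega_0|=\frac{M!}{(M/r)!\,(r!)^{M/r}}
 \qquad\text{and}\qquad
 |\Omega_M|=|\Lrk|\,\prod_{i=1}^n k_i!\,.
\end{equation}

Fix $t\in[M]$ and assume inductively that $\Omega_{t-1}\neq\emptyset$. Let $Y$
be the set of siblings of $t$ in $\V_t$, and let $j_t=|Y|<k$. The step from
$\V_{t-1}$ to $\V_t$ just adds the pairs of siblings $\{t,y\}$ with $y\in Y$,
so $S_t=S_{t-1}+2j_t$. We claim that
\[
 \Omega_t=\Omega_{t-1}\setminus\bigcup_{y\in Y}C_{ty},
\]
where events and probabilities now refer to $\V_{t-1}$. Indeed, every defect
remains a defect, and every path from $t$ to $Y$ becomes one. Conversely, any
new defect contains $t$. Listed starting from $t$, it is a path from $t$ to $Y$
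whose interior avoids $t$, so it was already a path with respect to $\V_{t-1}$.

Let $q=\Pr\bigl(\bigcup_{y\in Y}C_{ty}\bigr)$. Lemma~\ref{crude} gives
$q\leq k\delta\leq 1/4$, so $\Omega_t\neq\emptyset$. By the Bonferroni
inequalities and Lemma~\ref{crude} again,
$q=\sum_{y\in Y}p(t,y)+O(k^2\delta^2)$. Since $\log(1-q)=-q+O(k^2\delta^2)$,
Lemma~\ref{sharp} yields
\begin{equation}\label{ratio}
 \log\frac{|\Omega_t|}{|\Omega_{t-1}|}
 =-\frac{(r-1)\,j_t}{M}-\frac{(r-1)^2\,j_tS_{t-1}}{M^2}+O(k^2\delta^2).
\end{equation}
Both main terms telescope, because
\[
 j_t=\tfrac12\,(S_t-S_{t-1})\qquad\text{and}\qquad
 j_tS_{t-1}=\tfrac14\,(S_t^2-S_{t-1}^2)-j_t^2,
\]
and $(r-1)^2j_t^2/M^2\leq k^2\delta^2$ is absorbed by the error term. Summing
(\ref{ratio}) over $t\in[M]$ gives
\[
 \log\frac{|\Omega_M|}{|\Omega_0|}
 =-\frac{(r-1)M_2}{2M}-\frac{(r-1)^2M_2^2}{4M^2}+O(Mk^2\delta^2).
\]
As $Mk^2\delta^2=4r^4k^4/M$, the theorem follows from (\ref{ends}).
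\end{proof}

As in~\cite{BGlinear}, the result can be read as a statement about girth. Let
$\Brk$ be the set of simple bipartite graphs with $n$ labelled vertices of
degrees $k_1,\ldots,k_n$ on one side, and $M/r$ labelled vertices of degree $r$
on the other.

\begin{corollary}\label{girth}
Let $r=r(n)\geq 2$ and $\kvec=\kvec(n)$ be such that $r$ divides $M$,
$M\to\infty$ and $r^4\kmax^4=o(M)$. Then a uniformly random element of $\Brk$
has girth at least $6$ with probability
\[
 \exp\left(-\frac{(r-1)^2M_2^2}{4M^2}+O\left(\frac{r^4\kmax^4}{M}\right)\right).
\]
\end{corollary}

\begin{proof}
The graphs in $\Brk$ without 4-cycles are the incidence graphs of the
hypergraphs in $\Lrk$ with their edges labelled, so there are $(M/r)!\,|\Lrk|$
of them. Apply Theorem~\ref{main} and divide by
\[
 |\Brk|=\frac{M!}{(r!)^{M/r}\,\prod_{i=1}^n k_i!}\,
 \exp\left(-\frac{(r-1)M_2}{2M}+O\left(\frac{r^2\kmax^2}{M}\right)\right),
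\]
which holds for $1\leq r\kmax=o(M^{1/2})$ by~\cite[Theorem 1.3]{GMW}.
\end{proof}

For $d$-regular bipartite graphs we have $r=\kmax=d$ and $M=dn$, so
Corollary~\ref{girth} applies when $d^7=o(n)$. This agrees with the range
obtained for 4-cycles by McKay, Wormald and Wysocka~\cite[Corollary 3]{MWW},
whereas the corresponding corollary in~\cite{BGlinear} requires $d^8=o(n)$.

\end{document}
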